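\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.9cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

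\begin{document}

\title[Global generation of coinvariants in arbitrary degree]{Global generation of sheaves of coinvariants for vertex operator algebras generated in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a vertex operator algebra $V$ a number $h$, which is finite if $V$ is $C_2$-cofinite and is zero exactly when $V$ is strongly generated in degree $1$. For all $n$, sheaves of coinvariants of simple $V$-modules on $\bM_{0,n}$ are globally generated after a twist by $\kappa^{3h}$. After a twist by $\kappa^s$ with $s\ge h/2$ they are iterated extensions of globally generated sheaves, and this bound is optimal. We also give a sharp uniform bound for nefness in positive genus.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle generated by its global sections maps its base to a Grassmannian, and has nef Chern classes. On $\bM_{0,n}$, representation theory is a rich source of such bundles. Any $n$ simple modules $W^i$ over a vertex operator algebra $V$ (a VOA, always of CFT-type) define a sheaf of coinvariants $\VV_g(V;W^\bullet)$ on $\bM_{g,n}$ \cite{TUY,DGT1}. Fakhruddin proved that $\VV_0(V;W^\bullet)$ is globally generated if $V$ is a simple affine VOA of positive integer level \cite{Fak}. Damiolini and Gibney extended this to all VOAs strongly generated in degree $1$ \cite[Theorem 1]{DG}.

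For other VOAs the statement is false: Virasoro and lattice VOAs give bundles of negative degree on $\bM_{0,4}$ \cite[\S\S8--9]{DG}. Later work has therefore treated particular algebras \cite{Cho,Cha} or particular sets of modules. Most recently, Chakravarty and Liu proved global generation for certain fusion-closed sets of modules over strongly rational VOAs \cite[Theorem B]{CL}.

Here we allow all simple modules, and bound the failure of global generation by one invariant of $V$. Set
\[
D(V)=\operatorname{span}\{a_{(-m)}b \;:\; a\in V_k,\ b\in V,\ k\ge1,\ m\ge\max(1,2k-2)\},
\]
and let the \emph{height} $h(V)\in\mathbb N\cup\{\infty\}$ be the top degree of the graded space $V/D(V)$. By Lemma \ref{lem:height}, the height is zero if and only if $V$ is strongly generated in degree $1$, and it is finite if $V$ is $C_2$-cofinite. Let $\kappa$ be the ample line bundle on $\bM_{g,n}$ of class $\kappa_1=12\lambda-\delta+\psi$. On $\bM_{0,n}$ it is the log canonical bundle, and has degree $1$ on every $F$-curve. We prove:

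\begin{thm}\label{thm:GG}
Let $V$ be a VOA of finite height $h$, let $n\ge3$, and let $W^1,\dots,W^n$ be simple admissible $V$-modules.
\begin{enumerate}[label=(\alph*)]
\item For every integer $s\ge 3h$, the sheaf $\VV_0(V;W^\bullet)\otimes\kappa^{s}$ on $\bM_{0,n}$ is coherent and globally generated.
\item For every integer $s\ge h/2$, it has a finite filtration whose successive quotients are globally generated.
\item The bound in (b) is optimal. For each $k\ge1$ there is a strongly rational $V$ of height $2k$, and a tuple of modules, for which the conclusion of (b) fails whenever $s<k$.
\end{enumerate}
\end{thm}

The case $h=0$ of (a) is the theorem of Damiolini and Gibney. Since $\kappa$ is ample, any one coherent sheaf is globally generated after some twist. The point is that the twist here is explicit, and depends neither on $n$ nor on the modules. We do not know whether the filtration in (b) can be dropped; see Question \ref{que}. This can be done for $n=4$, and for large symmetric powers at any twist above $h/2$ (Corollary \ref{cor:sym}).

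In positive genus there may be no globally generated twist at all (Example \ref{eg:LY}), but the numerical consequence of (b) persists. Say that $\VV\langle t\kappa\rangle$ is \emph{nef} if $\deg\cF+t\deg f^*\kappa\ge0$ for every map $f$ from a smooth projective curve to $\bM_{g,n}$ and every line bundle quotient $\cF$ of $f^*\VV$. Let $e$ be the top degree of Zhu's algebra $R_V=V/C_2(V)$, and $e_0$ the top degree of its quotient by the ideal generated by $V_1$.

\begin{thm}\label{thm:nef}
Let $V$ be strongly generated in degree $\le d$, where $d\ge2$, and let $W^1,\dots,W^n$ be simple admissible modules, with $n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $V$ has finite height $h$, then $\VV_0(V;W^\bullet)\langle t\kappa\rangle$ is nef for $t\ge\frac12\min\{h,(d-1)e_0\}$.
\item If $V$ is $C_2$-cofinite, then $\VV_g(V;W^\bullet)\langle t\kappa\rangle$ is nef for all $g\ge1$ and $t\ge\frac12de$.
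\end{enumerate}
In neither statement can the constant $\frac12$ be lowered.
\end{thm}

For special modules the height of a subalgebra suffices. Let $C_1(W)$ be the span of the vectors $a_{(-m)}w$ with $\deg a\ge1$, $m\ge1$ and $w\in W$.

\begin{thm}\label{thm:fusion}
Let $V$ be strongly rational, and let $U\subset V$ be a vertex subalgebra of finite height, stable under $L_p$ for $p\ge0$. Let $\cS$ be a fusion-closed set of simple $V$-modules such that $W=U\cdot W_0+C_1(W)$ for all $W\in\cS$. Then for modules in $\cS$, parts (a) and (b) of Theorem \ref{thm:GG} hold with $h=h(U)$.
\end{thm}

When $U$ is generated by $V_1$ there is no twist, and this recovers \cite[Theorem B]{CL} (see Remark \ref{rmk:CL}).

\smallskip
The proofs in \cite{TUY,Fak,DG,CL} lower the degrees of vectors at the marked points. We instead move all descendants to auxiliary points carrying $V$, placed at the $n-2$ zeros of a general logarithmic $1$-form. These zeros meet every component of every stable rational curve, and never meet a node or a marked point. So the boundary needs no separate treatment, and the twist is determined by what happens when two zeros collide. Bounding the pole at a collision gives Theorem \ref{thm:GG}(a). For insertions of minimal degree, the relations in $V$ force enough vanishing at a collision to give (b).

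Inserting operators at the zeros of such a form is an idea from light-cone string theory \cite{Man,GW}. The space $V/D(V)$ is a graded analogue of the four-point version of Zhu's algebra studied by Neitzke \cite{Nei}. Reading relations in $V$ as vanishing along diagonals goes back to Feigin and Stoyanovsky \cite{FS}.

After background in \S\ref{sec:back}, insertions are defined in \S\ref{sec:ins} and studied in \S\ref{sec:prep}. The theorems are proved in \S\S\ref{sec:GG}--\ref{sec:fusion}, and the corollaries in \S\ref{sec:cor}. The claims of optimality are proved in \S\ref{sec:ex}.

\section{Background}\label{sec:back}

\subsection{Vertex operator algebras and modules}
We work over $\CC$ and follow \cite[\S2]{DG}. Thus $V=\bigoplus_{k\ge0}V_k$ and $V_0=\CC\vac$. A module $W=\bigoplus_{j\ge0}W_j$ has finite dimensional graded pieces, and $W_0\ne0$. For $a\in V_k$, the mode $a_{(j)}$ has degree $k-j-1$. We write $W^\bullet=\bigotimes_iW^i$ and $W_0^\bullet=\bigotimes_iW^i_0$.

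\subsection{Li's filtration}\label{sec:Li}
Let $F^pV$ be spanned by the vectors $a^1_{(-1-j_1)}\cdots a^m_{(-1-j_m)}b$ with $j_i\ge0$ and $\sum j_i\ge p$. This filtration is finite on each $V_k$, and $F^1V=C_2(V)$. By \cite{Li}, $\gr V$ is a commutative algebra with a derivation $\partial$, and is generated as a differential algebra by $\gr^0V=R_V$. The mode $a_{(-1-j)}$ induces multiplication by $\partial^ja/j!$.

It follows that $V$ is strongly generated in degree $\le d$ if and only if $R_V$ is generated in degree $\le d$. In that case $C_2(V)$ is spanned by the $a_{(-m)}b$ with $1\le\deg a\le d$ and $m\ge2$.

\subsection{Curves}\label{sec:curves}
Let $\pi\colon\cC\to B$ be a family of stable curves of genus $g$ over a scheme of finite type, with marked points $P_1,\dots,P_n$ and $n\ge1$. Write $\omega$ for the relative dualizing sheaf, $L=\omega(\sum P_i)$, and $r=2g-2+n$. Let $\cC^\circ$ be the complement of the nodes and marked points, so that $L=\omega$ on $\cC^\circ$. The bundle $\kappa$ is the Deligne pairing $\langle L,L\rangle$; see \cite[Ch.~XIII--XIV]{ACG}.

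Put $\epsilon=0$ if $g=0$, and $\epsilon=1$ otherwise. On each fiber $C$,
\begin{equation}\label{eq:van}
H^1(C,M)=0\quad\text{if the line bundle $M$ has the multidegree of $L^j$ with $j\ge\epsilon$.}
\end{equation}
Indeed, for $j\ge1$ the bundle $\omega\otimes M^{-1}$ has degree $\le0$ on all components and negative degree on one. For $j=g=0$ the bundle $M$ is trivial.

Suppose that $\ell\ge2$, or that $g=0$ and $\ell=1$. Then $L^\ell$ is base point free on each fiber \cite[\S1]{Knu}. If $B$ is a smooth projective curve, $\pi_*L^\ell$ is a nef vector bundle \cite[Proposition 4.7]{Kol}, \cite{Fuj}.

\subsection{Coinvariants}
Changes of formal coordinate form the group $\Aut\cO=\mathbb G_m\ltimes\Aut_+\cO$. As in \cite[\S2.7]{DG}, it acts on $W^i$ through the degree and the operators $L_p$ with $p\ge1$. In particular it fixes $W^i_0$. The degree differs from $L_0$ by a scalar, so this action preserves the relations defining coinvariants, whatever the conformal dimensions. This gives the sheaf $\VV_g(V;W^\bullet)$ on $\bM_{g,n}$. We write $\VV$ for its pullback to $B$, and usually omit pullbacks from the notation. We use the following facts from \cite{DGT1}.

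\begin{enumerate}[label=(C\arabic*)]
\item The $\Aut\cO$-module $V$ defines a sheaf $\cV=\bigcup_k\cV_{\le k}$ on $\cC$, with $\cV_{\le k}/\cV_{\le k-1}\cong V_k\otimes\omega^{-k}$. On the smooth locus, a coordinate along the fibers trivializes $\cV$. A section of $\cV\otimes\omega$ with expansion $\sum_j a^jt^jdt$ at a point acts by $\sum_ja^j_{(j)}$ on a module placed there.
\item Suppose that $B$ is affine, that coordinates are chosen, and that the marked points meet all components of all fibers. Then $\VV$ is the quotient of $W^\bullet\otimes\cO_B$ by the action of the sections of $\cV\otimes\omega$ that are regular away from the marked points. Its formation commutes with base change.
\item (Propagation of vacua.) If $V$ is placed at an additional point, $u\mapsto u\otimes\vac$ induces an isomorphism of coinvariants. When some component has no marked point, $\VV$ is defined by adding such points.
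\end{enumerate}

\section{Insertions associated to coinvariants}\label{sec:ins}

Let $x_1,\dots,x_N$ be disjoint sections of $\cC^\circ$ with formal coordinates. By (C3), a vector $w\in W_0^\bullet$ and homogeneous vectors $a_i\in V_{k_i}$ define a section
\[
[w;a_1,\dots,a_N]\in H^0(B,\VV).
\]
We call it an \emph{insertion} of total degree $\sum k_i$.

\begin{lemma}\label{lem:span}
If the $x_j$ meet all components of all fibers, the insertions generate $\VV$.
\end{lemma}

\begin{proof}
We may take $B$ affine, and then $\cC\setminus\bigcup x_j$ is affine. Fix $a\in V_k$, an integer $m$, and an index $i$. There is a section of $\cV_{\le k}\otimes\omega$, with poles only at $P_i$ and the $x_j$, that agrees to any prescribed order with $a\,t^mdt$ at $P_i$ and with $0$ at the other marked points. The resulting relation removes a mode $a_{(m)}$ from the factor $W^i$, at the cost of changing the vectors at the $x_j$. Since $W^i_0$ generates $W^i$, we conclude by induction on the number of modes.
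\end{proof}

Now let the points move. Let $X$ be the $N$-fold fiber power of $\cC^\circ$ over $B$, with diagonals $\Delta_{ij}$ and $\Delta=\sum_{i<j}\Delta_{ij}$. Let $\Delta_{ij}^\circ$ be the part of $\Delta_{ij}$ that lies on no other diagonal. Applied to the tautological points $x_i$, the construction gives local sections of $\VV$ on $X\setminus\Delta$.

The next lemma is well known for smooth curves; see \cite[Ch.~10]{FBZ} and \cite{Gui}. We include a proof, since our curves may be nodal and $\VV$ need not be locally free.

\begin{lemma}\label{lem:ope}
Near a point of $\Delta^\circ_{12}$, choose a coordinate $z$ along the fibers, put $z_i=z(x_i)$, and use the coordinate $z-z_i$ at $x_i$ for $i=1,2$. Then $[w;a,b,a_3,\dots,a_N]$ has Laurent expansion
\[
\sum_{m\in\mathbb Z}\,[w;a_{(m)}b,a_3,\dots,a_N]\,(z_1-z_2)^{-m-1},
\]
whose coefficients are insertions at $x_2,\dots,x_N$.
\end{lemma}

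\begin{proof}
Work over a small affine scheme $S$, \'etale over the space of the points $x_2,\dots,x_N$. Put $u=w\otimes b\otimes a_3\otimes\cdots\otimes a_N$, and normalize $z(x_2)=0$. Place $V$ at a set $R$ of further sections meeting all components, so that $A=\cC_S\setminus R$ is affine. Let $x_1$ range over a small affine neighborhood $T\subset A$ of $x_2$ on which $z$ vanishes only at $x_2$.

The scheme $A\times_ST$ is affine. It therefore carries a section $\sigma$ of $\cV_{\le\deg a}\otimes\omega(x_1)$ that agrees with $a\,dz/(z-z_1)$ to high order along $x_1+x_2$, and vanishes to high order at $x_3,\dots,x_N$ and the $P_i$. Apply $\sigma$ to $u$, with vacuum vectors at $x_1$ and $R$. Where $z_1\ne0$ we get
\[
[w;a,b,a_3,\dots]=\sum_{m\ge0}[w;a_{(m)}b,a_3,\dots]\,z_1^{-m-1}-[u\otimes\sigma_R\vac],
\]
where $\sigma_R$ denotes the action at $R$. The last term is regular on $T$.

The coefficient of $z_1^p$ in $[u\otimes\sigma_R\vac]$ is $[u\otimes(\sigma_p)_R\vac]$, where $\sigma_p$ is the coefficient of $z_1^p$ in $\sigma$. The section $\sigma_p$ is regular on $A\setminus x_2$. To high order, it equals $a\,z^{-p-1}dz$ at $x_2$, and $0$ at $x_3,\dots,x_N$ and the $P_i$. Hence $-[u\otimes(\sigma_p)_R\vac]=[w;a_{(-p-1)}b,a_3,\dots]$.
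\end{proof}

Let $\cF$ be a coherent sheaf on $B$, let $Y\subset X$ be open, and let $M$ be a line bundle on $Y$. A section $\Psi$ of $\cF\otimes M$ on $Y\setminus\Delta$ has \emph{order at least $\nu$ along $\Delta_{ij}$} if its Laurent expansion along $\Delta_{ij}^\circ$ has no terms of exponent less than $\nu$.

\begin{lemma}\label{lem:ext}
If $\Psi$ has order at least $\nu_{ij}\in\mathbb Z$ along each $\Delta_{ij}$, then it extends to a section of $\cF\otimes M(-\sum\nu_{ij}\Delta_{ij})$ on $Y$.
\end{lemma}

\begin{proof}
For large $m$, $\Psi$ extends to a section of $\cF\otimes M(m\Delta)$. Its image in the quotient by $\cF\otimes M(-\sum\nu_{ij}\Delta_{ij})$ is supported where two diagonals meet. This quotient is filtered by twists of the pullbacks of $\cF$ to the $\Delta_{ij}$. Each $\Delta_{ij}$ is smooth over $B$, and the other diagonals cut out relative Cartier divisors on it. So these pullbacks have no nonzero section with such support.
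\end{proof}

\section{Preparations for the proofs of the theorems}\label{sec:prep}

\subsection{The height}

\begin{lemma}\label{lem:height}
One has $h(V)\ge e_0$. If $V$ is strongly generated in degree $\le d$, with $d\ge2$, then $h(V)\le3(2d-3)e_0$, and $h(V)=e_0$ if $d=2$. In particular, $h(V)$ is finite if and only if $R_V/(V_1)$ is finite dimensional, and $h(V)=0$ if and only if $V$ is strongly generated in degree $1$.
\end{lemma}

\begin{proof}
The first claim holds because $D(V)$ maps to zero in $R_V/(V_1)$.

For $a\in R_V$ write $a_j=\partial^ja/j!$. Let $I\subset\gr V$ be the ideal generated by the $a_j$ with $\deg a\ge1$ and $j\ge\max(0,2\deg a-3)$. Then $I\subset\gr D(V)$, so $h(V)$ is at most the top degree of $A=\gr V/I$. The algebra $A$ is spanned by monomials $\prod_i a^i_{j_i}$ with $2\le k_i=\deg a^i\le d$ and $0\le j_i\le2k_i-4$.

We rearrange these monomials as in \cite{GN}. The map $a\mapsto\sum_ja_jt^j$ is a ring homomorphism $R_V\to A[[t]]$ that kills $V_1$. Suppose that $p$ factors of a monomial share the same index $j$, and that their $k_i$ add up to more than $e_0$. Then the product of the corresponding $p$ series is zero. Its coefficient of $t^{pj}$ rewrites the monomial in terms of monomials with the same $a^i$, the same $\sum j_i$, and larger $\sum j_i^2$. This process terminates.

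We may thus assume that, for each of the $2d-3$ values of $j$, the factors of index $j$ have $\sum k_i\le e_0$. Each factor has degree $k_i+j_i\le3k_i$, and $j_i=0$ if $d=2$. This gives the upper bounds. The last sentence follows because $R_V$ is generated in degree $\le\max(1,e_0)$.
\end{proof}

\subsection{Moving a mode}
In this subsection $B$ is affine, and formal coordinates are chosen at all points used.

\begin{lemma}\label{lem:move}
Let $y_1,\dots,y_p$ be disjoint sections of $\cC^\circ$, and let $k\ge1$ and $q_1,\dots,q_p$ be integers. Suppose that on every fiber $C$,
\[
H^1\Big(C,\,L^{1-i}\big(\textstyle\sum_j(q_j-i+1)y_j\big)\Big)=0\qquad\text{for }0\le i\le k.
\]
Given $a\in V_k$ and an integer $m$, there is a section $\sigma$ of $\cV_{\le k}\otimes\omega$, regular away from the marked points and the $y_j$, that acts
\begin{itemize}
\item at each marked point by modes of degree $\le0$;
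\item at $y_1$ by $a_{(-m)}$ plus modes of degree $\le q_1$;
\item at each other $y_j$ by modes of degree $\le q_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider sections of $\cV_{\le k}\otimes\omega$ with poles at these points. Let $\mathcal A$ be the subsheaf of those whose expansions have only terms of degree $\le0$ at the marked points, and of degree $\le q_j$ at each $y_j$. For $b\in V_i$, the term $b\,t^udt$ has degree $\le q$ exactly when $u\ge i-1-q$. By (C1), $\mathcal A$ is therefore filtered with quotients $V_i\otimes L^{1-i}(\sum_j(q_j-i+1)y_j)$. So $H^1(\cC,\mathcal A)=0$, and the polar part $a\,t^{-m}dt$ at $y_1$, taken modulo $\mathcal A$, lifts to a global section.
\end{proof}

Fix $\ell\ge1$ and set $N=\ell r$. Call $\bx=(x_1,\dots,x_N)$ \emph{balanced} if $\cO(\sum x_i)$ has the multidegree of $L^\ell$ on each fiber. A balanced tuple meets every component. The balanced tuples form an open subset $Y\subset X$, which is smooth and surjective over $B$. Put
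\[
q(k)=k-1+\Big\lceil\frac{k-1+\epsilon}{\ell}\Big\rceil,\qquad\theta=\frac{\ell+1}{\ell+2}.
\]
For $i\le k$ we have $1-i+\ell(q(k)-i+1)\ge\epsilon$. By \eqref{eq:van}, Lemma \ref{lem:move} applies to any balanced tuple of disjoint sections, with all $q_j=q(k)$.

For an integer $\mu\ge0$, consider the following condition.
\begin{quote}
$H(\ell,\mu)$: every homogeneous vector of $V$ of degree $>\mu$ is a sum of vectors $a_{(-m)}b$ with $a\in V_k$, $k,m\ge1$ and $q(k)\le\theta(k+m-1)$.
\end{quote}
With the notation of Theorem \ref{thm:nef}, it holds in three cases, whenever $\mu$ is finite.
\begin{enumerate}[label=(\Roman*)]
\item $g=0$, $\ell=1$, $\mu=h(V)$. Here $q(k)=2k-2$, and the inequality reads $m\ge2k-2$.
\item $g=0$, $\ell=d-1$, $\mu=e_0$. By \S\ref{sec:Li}, we need only the modes with $k=1$, and those with $2\le k\le d$ and $m\ge2$. In the first case $q(k)=0$, and in the second $q(k)=k\le\theta(k+1)$.
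\item $g\ge1$, $\ell=d$, $\mu=e$. We need only $1\le k\le d$ and $m\ge2$, and again $q(k)=k\le\theta(k+1)$.
\end{enumerate}

For a balanced tuple $\bx$ of disjoint sections and a real number $K$, let $G_K(\bx)\subset\VV$ be the subsheaf generated by the insertions of total degree $\le K$.

\begin{proposition}\label{prop:red}
Assume $H(\ell,\mu)$. If one entry of an insertion has degree $A$, and the others have total degree $K$, then the insertion lies in $G_{K+\mu+\theta(A-\mu)}(\bx)$. Consequently $\VV$ is generated by the insertions whose entries all have degree $\le\mu$, and $\VV$ is coherent.
\end{proposition}

\begin{proof}
We use induction on $A$. If $A\le\mu$, then $A\le\mu+\theta(A-\mu)$ and there is nothing to prove. Otherwise we may assume that the entry is the first, and that it equals $a_{(-m)}b$ as in $H(\ell,\mu)$. Put $\delta=k+m-1$ and $q=q(k)$, so that $0\le q\le\theta\delta<\delta$.

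Apply the section $\sigma$ of Lemma \ref{lem:move} to $w\otimes b\otimes a_2\otimes\cdots\otimes a_N$. Modes of degree $\le0$ preserve $W_0^\bullet$. So the relation expresses our insertion through insertions of two kinds.
\begin{itemize}
\item The first entry has degree $\le A-\delta+q<A$, and the others have total degree $K$.
\item The first entry has degree $A-\delta$, and the others have total degree $\le K+q\le K+\theta\delta$.
\end{itemize}
By induction, both kinds lie in $G_{K+\mu+\theta(A-\mu)}(\bx)$.

If $A>\mu$, then $\mu+\theta(A-\mu)<A$, so the total degree has dropped. The last claim now follows from Lemma \ref{lem:span} and the finite dimensionality of $W_0^\bullet$ and $V_{\le\mu}$.
\end{proof}

Since $Y\setminus\Delta\to B$ has sections \'etale locally, coherence holds for every family.

\subsection{Insertions of minimal degree}
Now let $B$ be arbitrary. On $Y$ put $\omega_i=x_i^*\omega$ and $\omega^{\mathbf k}=\bigotimes_i\omega_i^{k_i}$.

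\begin{proposition}\label{prop:min}
Assume $H(\ell,\mu)$, and let $\cF$ be a nonzero coherent quotient of $\VV$. Let $K$ be the least total degree of an insertion whose image in $\cF$ is nonzero somewhere on $Y\setminus\Delta$. Then every insertion of total degree $K$ defines a section $\Psi$ of $\cF\otimes\omega^{\mathbf k}$ on all of $Y\setminus\Delta$. Along $\Delta_{ij}$ it has order at least
\[
\frac{k_i+k_j-\mu}{\ell+1}.
\]
\end{proposition}

\begin{proof}
The number $K$ exists by Lemma \ref{lem:span}. The group $\Aut_+\cO$ changes an insertion by insertions of smaller total degree, and these vanish in $\cF$. This gives the first claim.

Put $S=k_i+k_j$. By Lemma \ref{lem:ope}, the coefficient of $(z_i-z_j)^\nu$ in $\Psi$ is an insertion at the points other than $x_i$, whose entry at $x_j$ has degree $S+\nu$. Pull it back to $Y\setminus\Delta$ along the map that forgets $x_i$. By (C3) we obtain the insertion with $\vac$ at $x_i$. By Proposition \ref{prop:red}, this is locally a combination of insertions of total degree at most
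\[
K-S+\mu+\theta(S+\nu-\mu)=K+\frac{(\ell+1)\nu-(S-\mu)}{\ell+2}.
\]
It therefore vanishes in $\cF$ if $(\ell+1)\nu<S-\mu$.

The forgetful map is flat on $Y\setminus\Delta$. Its image contains the image of $\Delta_{ij}^\circ\cap Y$, because moving $x_i$ within its component keeps a tuple balanced. So the coefficient itself vanishes.
\end{proof}

\subsection{Ordering the zeros of a differential}\label{sec:zeros}
Let $T$ be a $B$-scheme. Let $\eta$ be a section of $L^\ell$ on $\cC_T$ that vanishes at no node or marked point of any fiber. Its zero scheme $Z\subset\cC_T^\circ$ is finite and flat of degree $N$ over $T$.

Put $T_0=T$. Inductively, let $T_i$ be the relative divisor $Z-x_1-\dots-x_{i-1}$ in $\cC^\circ_{T_{i-1}}$, and let $x_i$ be its tautological point. Then $\widetilde T=T_N$ is finite and flat over $T$. Over it we have $Z=\sum x_i$, so $\widetilde T$ maps to $Y$.

Let $D_{ij}$ be the pullback of the line bundle $\cO(\Delta_{ij})$. In $\operatorname{Pic}\widetilde T$, written additively,
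\begin{equation}\label{eq:pic}
(\ell+1)\,\omega_i=\sum_{j\ne i}D_{ij},\qquad\sum_i\omega_i=\ell\kappa.
\end{equation}
The first identity is the pullback of $L^\ell\cong\cO(\sum x_j)$ along $x_i$, since $x_i^*\cO(x_i)=\omega_i^{-1}$. The second is the formula $\langle L,\cO(\sum x_i)\rangle=\bigotimes x_i^*L$.

\section{Proof of Theorem \ref{thm:GG}}\label{sec:GG}

In this section $B=\bM_{0,n}$, $\ell=1$ and $N=r=n-2$. We are in case (I), so $\VV$ is coherent. The following proposition turns sections over $Y\setminus\Delta$ into global sections over $B$.

\begin{proposition}\label{prop:trace}
Let $\cF$ be a coherent sheaf on $B$, and let $s$ be an integer. Let $\Psi$ be a section of $\cF\otimes\omega^{\mathbf k}$ on $Y\setminus\Delta$, of order at least $\frac12(k_i+k_j)-s$ along each $\Delta_{ij}$. For every closed point $b\in B$, and all $\bx$ in a dense open subset of the fiber $Y_b$, the vector $\Psi(\bx)\in\cF|_b$ is the value at $b$ of a global section of $\cF\otimes\kappa^s$.
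\end{proposition}

Here the fibers of line bundles are trivialized arbitrarily.

\begin{proof}
Taking residues at the marked points identifies $\pi_*L$ with $H\otimes\cO_B$, where $H=\{\rho\in\CC^n:\sum\rho_i=0\}$. The residue of $\eta\in H$ at a node is a sum $\sum_{i\in I}\rho_i$ over a proper nonempty subset $I$. Call $\eta$ general if all such sums are nonzero. A general $\eta$ vanishes at no node or marked point of any fiber.

A line bundle on $C_b$ is determined by its multidegree. So $\bx\mapsto\sum x_i$ is a quasi-finite map from $Y_b$ to the linear system $|L_b|\cong\PP^r$, and both have pure dimension $r$. Hence a dense open set of tuples $\bx$ consists of the distinct zeros on $C_b$ of a general $\eta$. Fix such $\bx$ and $\eta$, and form $p\colon\widetilde B\to B$ as in \S\ref{sec:zeros}. The map $p$ is \'etale over $b$, and $p^{-1}(b)$ is the set of permutations of $\bx$.

\emph{Step 1: line bundles on $\widetilde B$.} Since $R^1\pi_*\cO=0$, the bundle $\pi_*(L|_Z)=(H/\CC\eta)\otimes\cO_B$ is trivial. Its pullback to $\widetilde B$ is filtered with quotients $\omega_i-\sum_{j<i}D_{ij}$. Taking determinants and using \eqref{eq:pic}, we get
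\begin{equation}\label{eq:kappa}
\sum_{i<j}D_{ij}=\sum_i\omega_i=\kappa.
\end{equation}
Adjunction at each step of the tower defining $\widetilde B$ gives the relative dualizing sheaf
\[
\omega_p=\sum_i\Big(2\omega_i-\sum_{j<i}D_{ij}\Big)=\sum_i\omega_i.
\]
Because $H\to H^0(L|_{Z_b})$ is onto, we may choose $\xi_i\in H$ that is nonzero at the $i$-th point of $\bx$ and zero at the others. Then $\tau=\prod_ix_i^*\xi_i$ is a global section of $\omega_p$. It is nonzero at $\bx$, and zero on the rest of $p^{-1}(b)$.

\emph{Step 2: a section on $\widetilde B$.} Put $\nu_{ij}=\lceil(k_i+k_j)/2\rceil-s$. By Lemma \ref{lem:ext}, $\Psi$ restricts to a section on $\widetilde B$ of $\cF$ twisted by $\sum k_i\omega_i-\sum\nu_{ij}D_{ij}$. Let $O$ be the set of $i$ with $k_i$ odd, and put $u_i=\lceil k_i/2\rceil$. Then $\nu_{ij}+s$ equals $u_i+u_j-1$ if $i,j\in O$, and equals $u_i+u_j$ otherwise. By \eqref{eq:pic}, $\sum_{i<j}(u_i+u_j)D_{ij}=\sum_i2u_i\omega_i$. With \eqref{eq:kappa} this gives
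\[
s\kappa-\Big(\sum_ik_i\omega_i-\sum_{i<j}\nu_{ij}D_{ij}\Big)=\sum_{i\in O}\omega_i-\sum_{\substack{i<j\\ i,j\in O}}D_{ij}.
\]
On $Y$, the determinant $\det(x_j^*\xi_i)_{i,j\in O}$ vanishes along $\Delta_{ij}$ for $i,j\in O$. It therefore defines a section $\tau'$ of the right hand side, and $\tau'(\bx)\ne0$. Thus $\tau\tau'\Psi$ is a global section of $p^*(\cF\otimes\kappa^s)\otimes\omega_p$.

\emph{Step 3: the trace.} Applying the trace $p_*\omega_p\to\cO_B$ gives a global section of $\cF\otimes\kappa^s$. Since $p$ is \'etale over $b$, its value at $b$ is a sum over $p^{-1}(b)$. Only $\bx$ contributes, and it contributes $\Psi(\bx)$ times a nonzero scalar.
\end{proof}

\subsection{Part (a)}
For distinct $i,j<n$, let $z\colon\cC\to\PP^1$ be the cross-ratio map sending $P_i,P_j,P_n$ to $0,1,\infty$. Near each point of $\cC^\circ$, one of these maps is a coordinate along the fibers. Any two of them differ by an affine transformation on each fiber. By (C1), they therefore split $\cV|_{\cC^\circ}$ as $\bigoplus_kV_k\otimes\omega^{-k}$. So every insertion defines a section
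\[
\Psi=[w;a_1,\dots,a_r]\,dz_1^{k_1}\cdots dz_r^{k_r}
\]
of $\VV\otimes\omega^{\mathbf k}$ on all of $Y\setminus\Delta$.

We have $(a_i)_{(m)}a_j=0$ for $m\ge k_i+k_j$. By Lemma \ref{lem:ope}, $\Psi$ has order at least $-(k_i+k_j)$ along $\Delta_{ij}$. If all $k_i\le h$ and $s\ge3h$, this is at least $\frac12(k_i+k_j)-s$, so Proposition \ref{prop:trace} applies.

Let $w$ and the $a_i$ run through homogeneous bases of $W_0^\bullet$ and $V_{\le h}$. For general $\bx\in Y_b$, the finitely many vectors $\Psi(\bx)$ are values of global sections of $\VV\otimes\kappa^s$. They span $\VV|_b$ by Proposition \ref{prop:red}. Nakayama's lemma finishes the proof. \qed

\subsection{Part (b)}
We show that $H^0(\cF\otimes\kappa^s)\ne0$ for every nonzero coherent quotient $\cF$ of $\VV$. This suffices: take the subsheaf of $\VV\otimes\kappa^s$ generated by global sections, pass to the quotient, and repeat. The resulting chain of subsheaves stabilizes, and it can do so only at $\VV\otimes\kappa^s$.

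Proposition \ref{prop:min} gives a nonzero section $\Psi$ of $\cF\otimes\omega^{\mathbf k}$ on $Y\setminus\Delta$. Its order along $\Delta_{ij}$ is at least $\frac12(k_i+k_j-h)\ge\frac12(k_i+k_j)-s$.

Choose a closed point where the germ of $\Psi$ is nonzero, and let $b$ be its image in $B$. By Krull's intersection theorem, there is a largest $m$ such that $\Psi$ is a section of $\cF'\otimes\omega^{\mathbf k}$, where $\cF'=\mathfrak m_b^m\cF$. By flatness, the bounds on the orders also hold in $\cF'$. The restriction of $\Psi$ to the reduced scheme $Y_b\setminus\Delta$ is a nonzero section of $\cF'|_b\otimes\omega^{\mathbf k}$. Its values are therefore nonzero on a nonempty open set. Proposition \ref{prop:trace} now gives a nonzero global section of $\cF'\otimes\kappa^s\subset\cF\otimes\kappa^s$. \qed

\medskip
Part (c) is Example \ref{eg:lattice}.

\section{Proof of Theorem \ref{thm:nef}}\label{sec:nef}

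Let $B$ be a smooth projective curve, and let $\cF$ be a line bundle quotient of $\VV$. Since $\deg\kappa\ge0$, it is enough to prove in each of the cases (I)--(III) that
\begin{equation}\label{eq:goal}
2\deg\cF+\ell\mu\deg\kappa\ge0.
\end{equation}
After a finite base change, the nodes of the generic fiber extend to sections $Q_\alpha$. Let $K$ be as in Proposition \ref{prop:min}. As $Y$ is reduced, some insertion of total degree $K$ has nonzero value in $\cF$ at a closed point $\by\in Y_b\setminus\Delta$.

\emph{Step 1: moving to the zeros of a differential.} We claim that the same holds at a tuple $\bx\in Y_b\setminus\Delta$ that is the zero divisor of a section of $L_b^\ell$. If $g=0$, take $\bx=\by$. In case (III), let $\bx$ be the zeros of a general section. They are distinct, lie in $C_b^\circ$, and avoid $\by$. It suffices to show that every insertion at $\bx\cup\by$ of total degree $\le K$ lies in $G_K(\bx)$.

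We use induction on the total degree of the entries at $\by$. An entry of positive degree is a sum of vectors $a_{(-m)}c$ with $a\in V_k$, $1\le k\le d$ and $m\ge1$. Apply Lemma \ref{lem:move} with the bound $k$ at the points of $\bx$, and the bound $k-1$ at the points of $\by$. Its hypothesis follows from \eqref{eq:van}, since $q(k)=k$ and the points of $\by$ contribute an effective divisor. The mode $a_{(-m)}$ has degree at least $k$. So the resulting relation lowers the total degree at $\by$ without raising the total degree. This proves the claim.

Fix an insertion $\Psi$ of total degree $K$ with $\Psi(\bx)\ne0$.

\emph{Step 2: a section over the space of differentials.} Let $\EE$ be the total space of $E=\pi_*L^\ell$. Let $T\subset\EE$ be the open set of sections that vanish at no node or marked point. Form $\widetilde T$ as in \S\ref{sec:zeros}, using the tautological section.

Put $\nu_{ij}=\lceil(k_i+k_j-\mu)/(\ell+1)\rceil$. By Proposition \ref{prop:min}, Lemma \ref{lem:ext} and \eqref{eq:pic}, $\Psi^{\ell+1}$ gives a section on $\widetilde T$ of
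\[
(\ell+1)\cF+\sum_{i<j}\big(k_i+k_j-(\ell+1)\nu_{ij}\big)D_{ij}.
\]
The coefficient of each $D_{ij}$ is at most $\mu$. Multiply by the canonical sections of the $D_{ij}$ to make all these coefficients equal to $\mu$, and then take the square. By \eqref{eq:pic} we have $2\sum_{i<j}D_{ij}=\ell(\ell+1)\kappa$. We obtain a section of the pullback of
\[
M=(\ell+1)(2\cF+\ell\mu\kappa)\in\operatorname{Pic}B.
\]
By Step 1 this section is nonzero at some point, so it is not nilpotent. Hence some coefficient of its characteristic polynomial, for the finite flat map $\widetilde T\to T$, is a nonzero section $f$ of $M^{j}$ on $T$ with $j\ge1$.

\emph{Step 3: semipositivity.} Residues trivialize $L^2$ along the $P_i$ and the $Q_\alpha$. So $\eta\mapsto\prod_i\eta(P_i)^2\prod_\alpha\eta(Q_\alpha)^2$ is a nonzero regular function $\varphi$ on the smooth variety $\EE$. The complement of $T$ is the union of $\{\varphi=0\}$ and finitely many hyperplanes in fibers of $\EE$. These hyperplanes have codimension $2$. Thus $\varphi^uf$ extends to $\EE$ for large $u$.

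A nonzero homogeneous component of $\varphi^uf$ is a nonzero map $\Sym^mE\to M^j$. Since $E$ is nef (\S\ref{sec:curves}), $\deg M\ge0$, which is \eqref{eq:goal}. Examples \ref{eg:lattice} and \ref{eg:LY} show that the constants cannot be lowered. \qed

\section{Proof of Theorem \ref{thm:fusion}}\label{sec:fusion}

The subalgebra $U$ is an $\Aut\cO$-submodule of $V$. By (C1) it defines a subsheaf $\mathcal U\subset\cV$, with graded pieces $U_k\otimes\omega^{-k}$. Use $\mathcal U$ in Lemma \ref{lem:move}, and allow only insertions with entries in $U$. Then Propositions \ref{prop:red} and \ref{prop:min} and the arguments of \S\ref{sec:GG} apply as written, once we have the analogue of Lemma \ref{lem:span}.

Since $\VV$ is coherent, this analogue can be checked on fibers. So let $C$ be a stable rational curve with modules in $\cS$, and let $\bx$ meet all its components. We must show that the insertions with entries in $U$ span the coinvariants.

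First consider $\PP^1$, with modules $W^i\in\cS$, $i\in I\ne\emptyset$, and with $p\ge1$ insertion points, all away from $\infty$. For each simple module $W$, let $\VV_W$ be the space of coinvariants with the contragredient $W'$ placed at $\infty$. By fusion closure, $\VV_W=0$ unless $W\in\cS$. Let $e_\alpha$ and $e^\alpha$ be dual bases of $W_0$ and $W_0'$. We claim that the map
\begin{equation}\label{eq:rho}
W_0^I\otimes U^{\otimes p}\longrightarrow\bigoplus_W\VV_W\otimes W_0,\qquad y\longmapsto\sum_{W,\alpha}[y\otimes e^\alpha]\otimes e_\alpha,
\end{equation}
is onto.

The dual of the target is the degree zero part of the module $M=\bigoplus_W\VV_W^\vee\otimes W'$. Let $\Phi$ be the tautological pairing of $W^I\otimes V^{\otimes p}$ with $M$, and suppose that $u\in M_0$ annihilates the image of \eqref{eq:rho}. Argue as in Lemma \ref{lem:span}, using sections of $\mathcal U\otimes\omega$ that vanish to high order at $\infty$. This gives $\Phi(y,u)=0$ for $y\in\bigotimes_{i\in I}U\cdot W_0^i$, where we now place $\vac$ at the insertion points.

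Next we use Nahm's argument \cite{Nah}. Let $a\in V_k$ and $k,m\ge1$. The section $a\,(z-z(P_i))^{-m}dz$ acts at $P_i$ by $a_{(-m)}$, which has degree $\ge k$. At the other finite points it acts by modes of degree $<k$. At $\infty$ it acts by modes of negative degree, which kill $u$. Since $W^i=U\cdot W_0^i+C_1(W^i)$, induction on $\deg y$ gives $\Phi(y,u)=0$ for all $y\in W^I$.

The vectors of $M$ orthogonal to $W^I$ form a submodule, because any mode at $\infty$ can be traded for modes at the $P_i$. This submodule has the form $\bigoplus K_W\otimes W'$ with $K_W\subset\VV_W^\vee$. Each $K_W$ is zero, since $W^I\otimes W'$ spans $\VV_W$. So $u=0$, which proves the claim.

If $C$ is smooth, take $P_n=\infty$, and we are done. Otherwise write $C=C_1\cup C_2$, where $C_1\cong\PP^1$ meets $C_2$ only at $\infty$. By the factorization theorem \cite{DGT1}, the map
\[
y_1\otimes y_2\longmapsto\sum_{W,\alpha}[y_1\otimes e^\alpha]\otimes[e_\alpha\otimes y_2]
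\]
identifies the coinvariants on $C$ with $\bigoplus_W\VV_W\otimes\VV(V;W\otimes W^{I^c})_{C_2}$. Only $W\in\cS$ contribute. We conclude by the claim and induction on the number of components. \qed

\begin{remark}\label{rmk:CL}
Let $U$ be the subalgebra generated by $V_1$. It is stable under $L_p$ for $p\ge0$, and $h(U)=0$. Besides fusion closure, \cite[Theorem B]{CL} assumes that $a_{(j)}W_0\subset U\cdot W_0$ for all $j\ge0$ and all $a$ in a set of strong generators. This implies $W=W_0+C_1(W)$, so Theorem \ref{thm:fusion} applies.

To see the implication, filter $W$ by the sum of the degrees of the generators whose modes are applied to $W_0$. Modes commute modulo lower terms. So a monomial containing some $a_{(-m)}$ with $m\ge1$ lies in $C_1(W)$ modulo lower terms. Any other nonempty monomial ends in $a_{(j)}w$ with $j\ge0$. This vector lies in $U\cdot W_0$ and has degree less than $\deg a$. It can therefore be written with fewer than $\deg a$ modes of $V_1$, and the monomial is itself a lower term.
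\end{remark}

\section{The Corollaries}\label{sec:cor}

\begin{corx}\label{cor:sym}
In the setting of Theorem \ref{thm:GG}, write $\VV=\VV_0(V;W^\bullet)$. If $n=4$, then $\VV\otimes\kappa^{\lfloor h/2\rfloor}$ is globally generated. For any $n$ and any rational $t>h/2$, the sheaf $\Sym^m\VV\otimes\kappa^{mt}$ is globally generated for all sufficiently large and divisible $m$.
\end{corx}

\begin{proof}
On $\bM_{0,4}=\PP^1$, the sheaf $\VV$ is a direct sum of a torsion sheaf and line bundles. The line bundles have degree $\ge-h/2$ by Theorem \ref{thm:nef}.

In general, let $\xi$ be the class of $\cO(1)$ on $\operatorname{Proj}\Sym\VV$. The class $\xi+\frac h2\kappa$ is nef by Theorem \ref{thm:nef}, and $\xi+t'\kappa$ is ample for large $t'$. Hence $\xi+t\kappa$ is ample. For large and divisible $m$, the direct image of $m(\xi+t\kappa)$ is then globally generated, and it equals $\Sym^m\VV\otimes\kappa^{mt}$.
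\end{proof}

\begin{corx}
Let $V$ be rational and $C_2$-cofinite, of height $h$. For all simple modules $W^1,\dots,W^n$, the sheaf $\VV\otimes\kappa^{3h}$ is a globally generated vector bundle on $\bM_{0,n}$. The divisor $c_1(\VV)+t\operatorname{rank}(\VV)\,\kappa$ is nef for $t=h/2$, and base point free for $t=3h$.
\end{corx}

\begin{proof}
The height is finite by Lemma \ref{lem:height}, and $\VV$ is locally free by \cite[VB Corollary]{DGT1}. Apply Theorems \ref{thm:GG} and \ref{thm:nef}, and take determinants.
\end{proof}

\section{Extremal examples}\label{sec:ex}

\begin{example}\label{eg:lattice}
Let $V$ be the VOA of the lattice $\Lambda=\mathbb Z\alpha$, with $(\alpha,\alpha)=4k$. Let $W=V_{\Lambda+\alpha/4}$, of conformal dimension $k/8$. Its fusion square $V_{\Lambda+\alpha/2}$ has conformal dimension $k/2$. As computed in \cite[\S9]{DG}, $\VV_0(V;W^{\otimes4})$ is a line bundle on $\bM_{0,4}$ of degree $4\cdot\frac k8-3\cdot\frac k2=-k$.

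We claim that $h(V)=2k$. The images of the modes $\alpha_{(-m)}$, $m\ge1$, lie in $D(V)$. So $V/D(V)$ is spanned by the vectors $e^{j\alpha}$, $j\in\mathbb Z$. The vectors $e^{\pm\alpha}$ have degree $2k$. For $j\ge2$, the vector $e^{\pm j\alpha}$ is a multiple of $(e^{\pm\alpha})_{(-m)}e^{\pm(j-1)\alpha}$ with $m=4k(j-1)+1\ge4k-2$, and so lies in $D(V)$. Thus $h(V)$ is $0$ or $2k$. It is not $0$, by Theorem \ref{thm:GG}(a).

For $s<k=h(V)/2$, the twisted bundle $\cO_{\PP^1}(s-k)$ has no nonzero sections. This proves Theorem \ref{thm:GG}(c). It also shows that the bound $h/2$ in Theorem \ref{thm:nef}(a) and Corollary \ref{cor:sym} cannot be lowered. For $k=1$ we have $d=e_0=2$, so the bound $(d-1)e_0/2$ is attained as well.
\end{example}

\begin{example}\label{eg:LY}
Let $V$ be the simple Virasoro VOA of central charge $-22/5$. The relation $L_{-2}^2\vac=\frac35L_{-4}\vac$ gives $d=e=2$. The two simple modules have conformal dimensions $0$ and $-1/5$. On $\bM_{1,1}$ we have $\kappa=\lambda$ and $\delta=12\lambda$. By \cite[Corollary 2]{DGT2}, the rank two bundle $\VV=\VV_1(V;V)$ has
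\[
c_1(\VV)=-\tfrac{22}5\lambda+\tfrac15\delta=-2\lambda;
\]
see also \cite{Cho}.

The class of $\vac$ is a global section of $\VV$, which is nonzero at the nodal curve by factorization. Since $\operatorname{Pic}\bM_{1,1}=\mathbb Z\lambda$, its saturation is $\lambda^a$ with $a\ge0$, and the quotient is $\lambda^{-2-a}$. So $\VV\langle t\kappa\rangle$ is not nef for $t<2=de/2$, and Theorem \ref{thm:nef}(b) is sharp.

That theorem also forces $a=0$. An automorphism of order $4$ of an elliptic curve therefore acts on the fiber of $\VV$ with eigenvalues $1$ and $-1$. Consequently no twist of $\VV$ by a line bundle is globally generated on the stack $\bM_{1,1}$.
\end{example}

\section{Questions}

Let $c$ be the infimum of the numbers $c'$ such that $\VV_0(V;W^\bullet)\otimes\kappa^s$ is globally generated for all $V$ of finite height, all tuples of simple modules, and all integers $s\ge c'h(V)$. Theorem \ref{thm:GG} gives $\frac12\le c\le3$. The corresponding constant is exactly $\frac12$ for generation up to extensions, for generation of large symmetric powers, and for nefness.

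\begin{question}\label{que}
Is $\VV_0(V;W^\bullet)\otimes\kappa^s$ globally generated for every integer $s\ge h(V)/2$?
\end{question}

The answer is yes if $h(V)=0$ or $n\le4$. In general, one would have to lift the sections found in the proof of Theorem \ref{thm:GG}(b) from the successive quotients to the sheaf itself. We have not been able to do this.

\end{document}
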